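\documentclass[10pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\ess}{\operatorname{spr}_{\mathrm{ess}}}
\newcommand{\nusph}{\nu_{\mathrm{sph}}}

\begin{document}

\title{A Short Proof of the Local Limit Theorem on Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kogler's local limit theorem for a random walk on a non-compact semisimple Lie group acting on its symmetric space, when the associated operator on the Furstenberg boundary is quasicompact. The high frequencies are controlled by the Plancherel formula and the inequality $1_B\leq C\,1_B*1_B$ for a ball $B$. No test functions with compactly supported Fourier transform are needed, and the spectral part of the proof is elementary.
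\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider the random walk driven by a probability measure $\mu$ on a locally compact group. How likely is it to lie in a given compact set at a large time $n$? A local limit theorem answers this by finding a normalization under which $\mu^{*n}$ tends to a non-zero Radon measure. Such theorems hold under mild hypotheses on $\R^d$ \cite{Sto65}, on nilpotent Lie groups \cite{Bre05,BB23}, and for random isometries acting on Euclidean space \cite{Var15}.

On non-compact semisimple Lie groups, Bougerol \cite{Bou81} treated measures having a convolution power that is not singular to the Haar measure. For the walk induced on the symmetric space, Kogler \cite{Kog22} replaced this condition by a spectral one. Building on \cite{Bou12,BISG17}, he verified it for certain finitely supported measures. The purpose of this paper is to give a simpler proof of his local limit theorem.

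To state it, let $G$ be a non-compact connected semisimple Lie group with finite center, $K$ a maximal compact subgroup, and $X=G/K$, with origin $o$ and invariant distance $d_X$. Put $\ell=2p+d$, where $p$ counts the indivisible positive roots and $d$ is the real rank. Let $\rho_0$ be the Koopman representation of $G$ on $L^2(\Omega)$, where $\Omega$ is the Furstenberg boundary, and let $S_0=\int\rho_0(g)\,d\mu(g)$. We call $\mu$ \emph{non-degenerate} if its support generates a dense subsemigroup. It has \emph{finite second moment} if $\int d_X(g.o,o)^2\,d\mu(g)<\infty$. An operator is \emph{quasicompact} if its essential spectral radius is smaller than its spectral radius.

\begin{theorem}[Local limit theorem, {\cite[Theorem 1.1]{Kog22}}]\label{Main}
Let $\mu$ be a non-degenerate probability measure on $G$ with finite second moment. Suppose that $S_0$ is quasicompact, and let $\sigma$ be its spectral radius.

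Then the $\sigma$-eigenspaces of $S_0$ and $S_0^*$ are lines, spanned by almost everywhere positive functions $\eta_0$ and $\eta_0'$, which we normalize by $\|\eta_0\|_2=\langle\eta_0,\eta_0'\rangle=1$. There is $c_\mu>0$ such that, with $\psi_0(g)=c_\mu\langle\eta_0,\rho_0(g)\eta_0'\rangle$,
\begin{equation}\label{LLT}
\lim_{n\to\infty}\frac{n^{\ell/2}}{\sigma^n}\int f(g.x_0)\,d\mu^{*n}(g)=\int f(g.x_0)\psi_0(g)\,dm_G(g)
\end{equation}
for all $f\in C_c(X)$ and $x_0\in X$. The function $\psi_0$ is continuous and positive, and $\mu*\psi_0=\psi_0*\mu=\sigma\psi_0$.
\end{theorem}

One point in the statement needs comment. In \cite{Kog22}, $\sigma$ is defined as the norm $\|S_0\|$, which is also the norm of $\mu$ in the regular representation \cite{Gui80}. For symmetric $\mu$ the norm and the spectral radius agree. In general, the formulation in \cite{Kog22} asserts that $\|S_0\|$ is an eigenvalue, so it can hold only if they agree, and then it is contained in Theorem~\ref{Main}. They may differ for non-symmetric $\mu$ (see Section~\ref{Other}), and Theorem~\ref{Main} covers those measures too. We do not revisit the error rates or the construction of examples in \cite{Kog22}.

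Section~\ref{NotationOutline} lists the standard facts we use, outlines the argument and compares it with earlier work. Section~\ref{Prelim} determines the leading spectrum of $S_0$, and Section~\ref{Proof} proves Theorem~\ref{Main}.

\section{Notation and Outline}\label{NotationOutline}

\subsection{Notation}\label{Notation}

The hypotheses of Theorem~\ref{Main} are in force throughout. We write $Y\ll Z$ or $Y=O(Z)$ for $|Y|\leq CZ$. The constant may depend on $G$, on $\mu$ and on any subscripts.

Fix an Iwasawa decomposition $G=KAN$, let $\fa=\mathrm{Lie}(A)$, and define $H:G\to\fa$ by $g\in Ke^{H(g)}N$. Let $\delta$ be half the sum of the positive roots, with multiplicities, and let $M$ be the centralizer of $A$ in $K$. The boundary $\Omega=G/MAN=K/M$ carries its $K$-invariant probability measure $m_\Omega$. For $r\in\fa^*$, the principal series
\[
(\rho_r(g)\varphi)(\omega)=e^{-(\delta+ir)H(g^{-1}\omega)}\varphi(g^{-1}\omega)
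\]
is a strongly continuous unitary representation on $L^2(\Omega)$, in which $K$ acts by translations. Here $H(g^{-1}kM)$ means $H(g^{-1}k)$. We have
\begin{equation}\label{Hbound}
|H(g^{-1}\omega)|\leq d_X(g.o,o).
\end{equation}
The spherical function $\phi_r(g)=\langle\rho_r(g)1,1\rangle$ is invariant under the action of the Weyl group on $r$, and that action fixes no non-zero vector. For these facts see \cite[Chapter IV, Theorems 4.3 and 10.5]{Hel84}.

Functions on $X$ are identified with right $K$-invariant functions on $G$ and integrated against a Haar measure $m_G$. For $F\in L^1(X)\cap L^2(X)$ put $\widehat F(r)=\rho_r(F)1\in L^2(\Omega)$. The Plancherel formula \cite[Chapter III, Theorem 1.5]{Hel08} reads
\begin{equation}\label{Plancherel}
\langle F_1,F_2\rangle=\int_{\fa^*}\langle\widehat F_1(r),\widehat F_2(r)\rangle\,d\nusph(r).
\end{equation}
By the Gindikin--Karpelevich formula \cite[Chapter IV, Theorem 6.14]{Hel84},
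\begin{equation}\label{Density}
d\nusph(r)=b(r)\varpi(r)^2\,dr,\qquad \varpi(r)=\prod_\alpha\langle\alpha,r\rangle,
\end{equation}
where $b$ is continuous and positive, and $\alpha$ runs over the $p$ indivisible positive roots.

Let $B_t=\{g\in G: d_X(g.o,o)<t\}$, a symmetric bi-$K$-invariant set, and let $\beta$ be a multiple of $1_{B_t}$. Then $\widehat\beta(r)$ is $K$-invariant, so we regard it as a scalar, and
\begin{equation}\label{Radial}
\widehat{F*\beta}(r)=\widehat\beta(r)\widehat F(r),\qquad \lim_{|r|\to\infty}\widehat\beta(r)=0.
\end{equation}
The limit is the Riemann--Lebesgue lemma on $\fa$. Indeed, $\widehat\beta$ is the Euclidean Fourier transform of the image of $\beta(g)e^{-\delta H(g^{-1})}dm_G(g)$ under the submersion $g\mapsto H(g^{-1})$, and this image is absolutely continuous.

We denote the spectral radius by $\spr$ and the essential spectral radius by $\ess$. Three facts about a bounded operator $T$ on a Hilbert space will be used.
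\begin{enumerate}
\item[(a)] A spectral value of modulus greater than $\ess(T)$ is a pole of the resolvent, and hence an eigenvalue. Compact perturbations do not change $\ess(T)$. See \cite[Chapter XI]{GGK90}.
\item[(b)] A boundary point of the spectrum is an approximate eigenvalue.
\item[(c)] Suppose that the spectrum of $T$ consists of an algebraically simple eigenvalue outside the circle $|z|=\theta$ and a set inside it. Then the same is true of all nearby operators, and the eigenvalue and its spectral projection depend analytically on the operator. See \cite[IV.3 and VII.1]{Kat95}.
\end{enumerate}

Quasicompactness gives $\sigma>0$, so we may define
\[
T_r=\sigma^{-1}\int\rho_r(g)\,d\mu(g),\qquad PF=\sigma^{-1}\mu*F .
\]
The $L^2(X)$-adjoint $P^*$ is given by the same formula with the reflected measure $\check\mu$. We have
\begin{equation}\label{Domination}
\widehat{PF}(r)=T_r\widehat F(r),\qquad \widehat{P^*F}(r)=T_r^*\widehat F(r),\qquad |T_r^n\varphi|\leq T_0^n|\varphi|.
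\end{equation}

\subsection{Outline of Proof}

After a slight smoothing, the left side of \eqref{LLT} is $n^{\ell/2}$ times an integral of matrix coefficients of $T_r^n$ against $\nusph$. On a bounded set of frequencies, $T_r^n$ behaves like a Gaussian of width $n^{-1/2}$ times a rank one projection. By \eqref{Density}, this gives the main term.

The difficulty lies at infinity, where we have no uniform spectral gap for $T_r$. We use positivity instead. The indicator function $\beta$ of a ball satisfies $\beta\leq C\beta*\beta$, so $u_n=P^n\beta$ satisfies
\[
0\leq u_n\leq C\,u_n*\beta .
\]
Convolution with $\beta$ damps high frequencies, yet it shrinks $\|u_n\|_2$ by at most the factor $C$. A fixed proportion of $\|u_n\|_2^2$ therefore comes from a bounded set of frequencies, and so $\|u_n\|_2\ll n^{-\ell/4}$. The Cauchy--Schwarz inequality then disposes of the high frequencies in \eqref{LLT}.

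\subsection{Relation to Other Work}\label{Other}

The Fourier analytic strategy is that of \cite{Bou81,Kog22}. Proposition~\ref{Gaussian} is the Nagaev--Guivarc'h perturbation method, and its treatment of the first two derivatives of the eigenvalue goes back to Bougerol (compare \cite[Proposition 4.3]{Kog22}). Lemma~\ref{Positive} is the classical Krein--Rutman argument.

Lemma~\ref{Rigidity} starts from the equality case of the triangle inequality, as do Wielandt's lemma and \cite{CG13,Kog22}. Ending it with a character of $G$ lets us treat simplicity, aperiodicity and non-zero $r$ at once, so the theory of irreducible operators on Banach lattices used in \cite{Kog22} is not needed. The first step of Lemma~\ref{Gap} also occurs in \cite[Lemma 4.1]{Kog22}, and related results on dominated operators are in \cite{Cas87}. We finish that lemma by polarization.

The main change is Proposition~\ref{LTwo}. It is in the spirit of Wiener's inequality for positive definite functions (see \cite{GT16}), but we have not seen it used in this setting. In \cite[Section 4.6]{Kog22}, test functions are instead majorized and approximated in $L^1(X)$ by Schwartz functions with compactly supported Fourier transform, with the help of a real Paley--Wiener theorem. That route needs additional care: the Fourier transform of an integrable function on $X$ is real analytic in $r$, so no non-zero function of this kind is integrable. The present proof avoids such functions, as well as the Schwartz space and all bounds for $\nusph$ at infinity.

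Finally, here is an example with $\sigma<\|S_0\|$. Take a bi-$K$-invariant probability measure $\mu_1$ with full support and finite second moment, and let $\mu$ be its left translate by some $a\in A$ with $\delta(\log a)\neq0$. Then $S_0\varphi=s\langle\varphi,1\rangle\rho_0(a)1$, where $s=\int\phi_0\,d\mu_1>0$. This rank one operator has norm $s$ and spectral radius $s\phi_0(a)>0$, so it is quasicompact. Moreover $\phi_0(a)<1$, because $\rho_0(a)1$ is a positive unit vector different from $1$.

\section{Preliminary Results}\label{Prelim}

\subsection{Positive Eigenfunctions}

\begin{lemma}\label{Positive}
Each of $T_0$ and $T_0^*$ fixes a non-zero function $\varphi\geq0$. Every such function is positive almost everywhere.
\end{lemma}

\begin{proof}
The Neumann series and \eqref{Domination} give $\|(z-T_0)^{-1}\|\leq\|(|z|-T_0)^{-1}\|$ for $|z|>1$. Since the spectrum meets the unit circle, $(t-T_0)^{-1}$ is unbounded as $t\downarrow1$. By (a), the resolvent has a pole at $1$, say of order $k$. Then
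\[
L=\lim_{t\downarrow1}(t-1)^k(t-T_0)^{-1}
\]
is non-zero, preserves non-negative functions, and satisfies $T_0L=LT_0=L$. Choose $v\geq0$ with $Lv\neq0$. Then $Lv$ is fixed by $T_0$ and $L^*1$ is fixed by $T_0^*$. Both are non-negative, and $L^*1\neq0$ since $\langle v,L^*1\rangle=\langle Lv,1\rangle>0$.

Now let $\varphi\geq0$ be non-zero and fixed by $T_0$, and let $Z$ be its zero set. The continuous function $g\mapsto\langle\rho_0(g)\varphi,1_Z\rangle$ is non-negative and has integral $\sigma^n\langle\varphi,1_Z\rangle=0$ against each $\mu^{*n}$. By non-degeneracy it vanishes on $G$. Averaging over $K$ gives $\langle\varphi,1\rangle m_\Omega(Z)=0$, so $Z$ is null. For $T_0^*$, replace $\mu$ by $\check\mu$.
\end{proof}

Fix positive functions $\eta_0=T_0\eta_0$ and $\eta_0'=T_0^*\eta_0'$ with $\|\eta_0\|_2=\langle\eta_0,\eta_0'\rangle=1$. Then
\[
E_0\varphi=\langle\varphi,\eta_0'\rangle\eta_0
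\]
is a projection, and $T_0E_0=E_0T_0=E_0$.

\subsection{Eigenvalues of Modulus One}

\begin{lemma}\label{Rigidity}
If $T_r\varphi=z\varphi$ with $\varphi\neq0$ and $|z|=1$, then $r=0$, $z=1$ and $\varphi\in\C\eta_0$.
\end{lemma}

\begin{proof}
We have $|\varphi|\leq T_0|\varphi|$, and the two sides have the same integral against $\eta_0'>0$. So they are equal, and $|\varphi|>0$ almost everywhere by Lemma~\ref{Positive}. Let $u=\varphi/|\varphi|$, viewed also as a multiplication operator. Consider the unitary representation
\[
U(g)=\bar u\rho_r(g)u=u_g\,\rho_0(g),\qquad\text{where}\quad u_g(\omega)=\overline{u(\omega)}\,e^{-irH(g^{-1}\omega)}u(g^{-1}\omega).
\]
The identity $\bar uT_r\varphi=z|\varphi|=zT_0|\varphi|$, integrated over $\Omega$, says that
\[
\iint(1-\bar zu_g)\,\rho_0(g)|\varphi|\,dm_\Omega\,d\mu(g)=0.
\]
Since $|\bar zu_g|=1$ and $\rho_0(g)|\varphi|>0$, taking real parts shows that $U(g)=z\rho_0(g)$ for $\mu$-almost every $g$.

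The elements $g$ with $U(g)=\chi(g)\rho_0(g)$ for some scalar $\chi(g)$ form a closed subgroup. It has full $\mu$-measure, so it is $G$. Thus $\chi$ is a continuous character of a connected semisimple group, and is trivial. Hence $z=1$ and $U=\rho_0$. The equations $U(k)1=1$, $k\in K$, show that $u$ is constant, so $\rho_r=\rho_0$. Evaluating the continuous functions $\rho_r(a)1=\rho_0(a)1$, $a\in A$, at the base point of $\Omega$ gives $r=0$.

In particular, a non-zero fixed vector of $T_0$ has constant argument, so it is not orthogonal to $\eta_0'$. The fixed vector $\varphi-E_0\varphi$ is orthogonal to $\eta_0'$, and therefore vanishes.
\end{proof}

\begin{corollary}\label{Convergence}
We have $\spr(T_0-E_0)<1$. Consequently $T_0^n\to E_0$ in norm, the fixed spaces of $T_0$ and $T_0^*$ are $\C\eta_0$ and $\C\eta_0'$, and $\sup_{n,r}\|T_r^n\|<\infty$.
\end{corollary}

\begin{proof}
By (a), a spectral value $z$ of $T_0-E_0$ with $|z|\geq1$ has an eigenvector $\varphi$. Applying $E_0$ gives $E_0\varphi=0$. So $T_0\varphi=z\varphi$ and $|z|=1$, and Lemma~\ref{Rigidity} gives $\varphi=E_0\varphi=0$, a contradiction. The other claims follow from $T_0^n=E_0+(T_0-E_0)^n$ and \eqref{Domination}.
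\end{proof}

\section{Proof of Local Limit Theorem}\label{Proof}

\subsection{Spectral Properties of $T_r$}

\begin{lemma}\label{Gap}
If $r\neq0$, then $\spr(T_r)<1$.
\end{lemma}

\begin{proof}
By Corollary~\ref{Convergence}, $\spr(T_r)\leq1$. Suppose that the spectrum contains $z$ with $|z|=1$. Let $V$ be the vector space of bounded sequences $(\varphi_j)$ in $L^2(\Omega)$ with $T_r\varphi_j-z\varphi_j\to0$. We claim that every such sequence satisfies
\begin{equation}\label{Modulus}
|\varphi_j|-\|\varphi_j\|_2\,\eta_0\to0\quad\text{in }L^2(\Omega).
\end{equation}
Put $v_j=E_0|\varphi_j|-|\varphi_j|$. For every $n$, \eqref{Domination} gives
\[
-v_j\leq(T_0^n-E_0)|\varphi_j|+|T_r^n\varphi_j-z^n\varphi_j|.
\]
Letting $j\to\infty$ and then $n\to\infty$, we see that the negative part $v_j^-$ tends to $0$ in $L^2$. Since $\langle v_j,\eta_0'\rangle=0$, also $\langle v_j^+,\eta_0'\rangle\to0$, so $v_j^+\to0$ in measure. As $v_j^+\leq E_0|\varphi_j|\leq C\eta_0$ for some $C$, dominated convergence gives $v_j\to0$ in $L^2$. This proves \eqref{Modulus}, because $E_0|\varphi_j|$ is a non-negative multiple of the unit vector $\eta_0$.

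Thus $|\varphi_j|^2-\|\varphi_j\|_2^2\eta_0^2\to0$ in $L^1$ for all sequences in $V$. By polarization, any two of them satisfy
\[
\varphi_j\overline{\varphi_j'}-\langle\varphi_j,\varphi_j'\rangle\eta_0^2\to0\quad\text{in }L^1(\Omega).
\]
If both consist of unit vectors, then $|\varphi_j\varphi_j'|\to\eta_0^2$ in $L^1$ by \eqref{Modulus}, and hence $|\langle\varphi_j,\varphi_j'\rangle|\to1$.

By (b), $V$ contains a sequence of unit vectors, which we may assume converges weakly to some $\varphi$. If $\varphi=0$, we could choose $k(j)\geq j$ with $\langle\varphi_j,\varphi_{k(j)}\rangle\to0$, contrary to what was just shown. So $\varphi\neq0$ and $T_r\varphi=z\varphi$, contradicting Lemma~\ref{Rigidity}.
\end{proof}

\begin{proposition}\label{Gaussian}
There is a positive definite quadratic form $Q$ on $\fa^*$ such that, for every $r$,
\begin{equation}\label{GaussLimit}
T_{r/\sqrt n}^n\to e^{-Q(r)}E_0\quad\text{in norm as }n\to\infty.
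\end{equation}
For every $R>0$ there is $c>0$ such that
\begin{equation}\label{GaussBound}
\|T_r^n\|\ll_R e^{-cn|r|^2}\qquad\text{for }|r|\leq R\text{ and }n\geq1.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Hbound}, the $j$-th derivatives of $r\mapsto\rho_r(g)$ have norm at most $d_X(g.o,o)^j$. The moment assumption and dominated convergence show that $r\mapsto T_r$ is $C^2$ in operator norm. Choose $\theta$ with $\spr(T_0-E_0)<\theta<1$. By (c), for $r$ in some ball $|r|\leq r_0$,
\begin{equation}\label{Riesz}
T_r^n=\lambda(r)^nE_r+\frac1{2\pi i}\oint_{|z|=\theta}z^n(z-T_r)^{-1}\,dz,
\end{equation}
where $\lambda(r)$ and $E_r$ are $C^2$ and $\lambda(0)=1$. The contour integral and its first two derivatives in $r$ are $O(\theta^n)$.

To expand $\lambda$ at $0$, consider
\[
a_n(r)=\langle T_r^n1,1\rangle=\sigma^{-n}\int\phi_r\,d\mu^{*n}=\int_\fa e^{-ir(Y)}\,d\tau_n(Y).
\]
Here $\tau_n$ is the image of $\sigma^{-n}e^{-\delta H(g^{-1}\omega)}\,d\mu^{*n}(g)\,dm_\Omega(\omega)$ under $(g,\omega)\mapsto H(g^{-1}\omega)$. It is a finite positive measure, with finite second moment by \eqref{Hbound}. Put $\xi=\langle E_01,1\rangle>0$, so that $a_n(0)\to\xi$.

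The function $a_n$ is invariant under the Weyl group, so $\nabla a_n(0)=0$. By \eqref{Riesz}, $\nabla a_n(0)=n\xi\nabla\lambda(0)+O(1)$. Hence $\nabla\lambda(0)=0$, and
\[
\lambda(r)=1-Q(r)+o(|r|^2)
\]
for a complex-valued quadratic form $Q$. Differentiating \eqref{Riesz} twice gives
\[
\int r(Y)^2\,d\tau_n(Y)=-\frac{d^2}{dt^2}\Big|_{t=0}a_n(tr)=2n\xi Q(r)+O_r(1),
\]
so $Q$ is real and non-negative. Suppose that $Q(r)=0$ for some $r\neq0$. Then $1-\cos x\leq x^2$ yields $a_n(0)-\operatorname{Re}a_n(tr)\ll_r t^2$, uniformly in $n$. For $t\neq0$, Lemma~\ref{Gap} gives $a_n(tr)\to0$. Thus $\xi\ll_r t^2$ for all $t\neq0$, which is absurd. So $Q$ is positive definite.

Now \eqref{Riesz} gives \eqref{GaussLimit}. After decreasing $r_0$, it also gives \eqref{GaussBound} for $|r|\leq r_0$. By Lemma~\ref{Gap}, each point of the compact set $r_0\leq|r|\leq R$ has a neighborhood on which $\|T_r^m\|\leq\frac12$ for some $m$. On that neighborhood $\|T_r^n\|\ll2^{-n/m}$, by Corollary~\ref{Convergence}. A finite subcover completes the proof of \eqref{GaussBound}.
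\end{proof}

\subsection{Low Frequency Estimate}

Define
\[
c_\mu=b(0)\int_{\fa^*}e^{-Q(r)}\varpi(r)^2\,dr\in(0,\infty).
\]

\begin{corollary}\label{Low}
Let $R>0$ and let $v,w:\fa^*\to L^2(\Omega)$ be continuous. Then
\begin{gather}
\int_{|r|\leq R}\|T_r^n\|^2\,d\nusph(r)\ll_R n^{-\ell/2},\label{LowBound}\\
\lim_{n\to\infty}n^{\ell/2}\int_{|r|\leq R}\langle T_r^nv(r),w(r)\rangle\,d\nusph(r)=c_\mu\langle E_0v(0),w(0)\rangle.\label{LowLimit}
\end{gather}
\end{corollary}

\begin{proof}
Replace $r$ by $r/\sqrt n$. By \eqref{Density} and $\ell=2p+d$, the measure $n^{\ell/2}d\nusph(r)$ becomes $b(r/\sqrt n)\varpi(r)^2\,dr$. Apply \eqref{GaussBound}, \eqref{GaussLimit} and dominated convergence.
\end{proof}

\subsection{High Frequency Estimate}

The next bound takes all frequencies into account, although its proof uses spectral information only on a bounded set.

\begin{proposition}\label{LTwo}
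If $F$ is a bounded measurable function on $X$ with compact support, then
\[
\|P^nF\|_2+\|(P^*)^nF\|_2\ll_F n^{-\ell/4}\qquad(n\geq1).
\]
\end{proposition}

\begin{proof}
Since $|P^nF|\leq P^n|F|$, it suffices to treat $F=\beta=1_{B_t}$. The number $(\beta*\beta)(g)$ is the volume of the intersection of the balls of radius $t$ around $o$ and $g.o$. For $g\in B_t$, this intersection contains the ball of radius $t/2$ around the midpoint of $o$ and $g.o$. Hence $\beta\leq C\beta*\beta$ with $C=m_G(B_{t/2})^{-1}$.

The function $u_n=P^n\beta$ lies in $L^1(X)\cap L^2(X)$ and satisfies $0\leq u_n\leq Cu_n*\beta$. By \eqref{Radial}, we may choose $R$, independent of $n$, such that $C^2|\widehat\beta(r)|^2\leq\frac12$ for $|r|>R$. Using \eqref{Plancherel} twice, together with $\widehat u_n(r)=T_r^n\widehat\beta(r)$ and $|\widehat\beta|\leq\|\beta\|_1$, we obtain
\begin{align*}
\|u_n\|_2^2&\leq C^2\int|\widehat\beta(r)|^2\,\|\widehat u_n(r)\|_2^2\,d\nusph(r)\\
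&\leq\frac12\|u_n\|_2^2+C^2\|\beta\|_1^4\int_{|r|\leq R}\|T_r^n\|^2\,d\nusph(r).
\end{align*}
Subtract $\frac12\|u_n\|_2^2$ and apply \eqref{LowBound}. The same argument applies to $P^*$, since $\|(T_r^*)^n\|=\|T_r^n\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{Main}}

The assertions about $\eta_0$ and $\eta_0'$ were proved in Section~\ref{Prelim}. The function $\psi_0$ is continuous and positive, and
\begin{align*}
(\mu*\psi_0)(g)&=c_\mu\langle S_0\eta_0,\rho_0(g)\eta_0'\rangle=\sigma\psi_0(g),\\
(\psi_0*\mu)(g)&=c_\mu\langle\eta_0,\rho_0(g)S_0^*\eta_0'\rangle=\sigma\psi_0(g).
\end{align*}

It remains to prove \eqref{LLT}, and we may take $f$ real. Write $x_0=h.o$ and set
\[
I_n(f)=\frac{n^{\ell/2}}{\sigma^n}\int f(g.x_0)\,d\mu^{*n}(g),\qquad I(f)=\int f(g.x_0)\psi_0(g)\,dm_G(g).
\]
Right $K$-invariance of $f$ gives $\rho_0(f)\varphi=\langle\varphi,1\rangle\widehat f(0)$. As $G$ is unimodular,
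\begin{equation}\label{Identify}
I(f)=c_\mu\langle\eta_0,\rho_0(f)\rho_0(h^{-1})\eta_0'\rangle=c_\mu\langle E_0\rho_0(h)1,\widehat f(0)\rangle.
\end{equation}

We first smooth $f$. For $0<\eps\leq1$ let
\[
\beta_\eps=\frac{1_{B_\eps}}{m_G(B_\eps)},\qquad f_\eps=f*\beta_\eps*\beta_\eps,\qquad F(g)=\beta_\eps(h^{-1}g).
\]
The symmetry of $\beta_\eps$ and the Plancherel formula give
\[
I_n(f_\eps)=n^{\ell/2}\langle P^nF*\beta_\eps,f\rangle=n^{\ell/2}\int\widehat\beta_\eps(r)\langle T_r^n\widehat F(r),\widehat f(r)\rangle\,d\nusph(r).
\]
The transforms here are continuous in $r$, and $\widehat F(0)=\widehat\beta_\eps(0)\rho_0(h)1$. By \eqref{LowLimit} and \eqref{Identify}, the contribution of $|r|\leq R$ tends to $\widehat\beta_\eps(0)^2I(f)$, for every $R>0$.

For $|r|>R$, let $n\geq2$ and $m=\lfloor n/2\rfloor$, and move $T_r^{n-m}$ to the other side of the inner product. By Cauchy--Schwarz, \eqref{Plancherel} and Proposition~\ref{LTwo}, the contribution of this range is at most
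\[
n^{\ell/2}\,\|P^mF\|_2\,\|(P^*)^{n-m}f\|_2\,\sup_{|r|>R}|\widehat\beta_\eps(r)|\ll_{F,f}\sup_{|r|>R}|\widehat\beta_\eps(r)|.
\]
Letting $n\to\infty$ and then $R\to\infty$, we conclude from \eqref{Radial} that
\begin{equation}\label{Smoothed}
\lim_{n\to\infty}I_n(f_\eps)=\widehat\beta_\eps(0)^2I(f).
\end{equation}

Finally we remove the smoothing. The value $f_\eps(x)$ is an average of $f$ over the ball of radius $2\eps$ around $x$. So $f_\eps\to f$ uniformly as $\eps\to0$, and all these functions are supported in one compact set $D\subset X$. Choose a non-negative $q\in C_c(X)$ equal to $1$ on the $2$-neighborhood of $D$. Then $q_1=q*\beta_1*\beta_1\geq1_D$, and therefore
\[
|I_n(f)-I_n(f_\eps)|\leq\|f-f_\eps\|_\infty\,I_n(q_1).
\]
The sequence $I_n(q_1)$ is bounded, by \eqref{Smoothed} applied to $q$. Also $\widehat\beta_\eps(0)=\int\beta_\eps\phi_0\,dm_G\to1$ as $\eps\to0$. Letting $n\to\infty$ and then $\eps\to0$ gives $I_n(f)\to I(f)$, which is \eqref{LLT}. \qed

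\end{document}
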